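\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sW}{\mathcal W}
\newcommand{\sV}{\mathcal V}
\newcommand{\sK}{\mathcal K}
\newcommand{\sF}{\mathcal F}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
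\title[A sharp converse for $1$-ample line bundles]{A sharp converse to the Andreotti--Grauert theorem for $1$-ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we construct a $1$-ample line bundle on a rational projective manifold of dimension $n$ such that the curvature of each Hermitian metric has at most $\lfloor n/2\rfloor$ positive eigenvalues at some point. The same holds for metrics with corners, and for these the number $\lfloor n/2\rfloor$ is exact. As an application, we obtain ample vector bundles of rank two in dimension $2c$ whose Griffiths curvature, for any metric, has $c$ negative eigenvalues at some vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

On a complex projective manifold, the ampleness of a line bundle can be tested by the vanishing of cohomology, following Serre, or by the sign of the curvature, following Kodaira. Each test has a weaker form in which $q$ directions are left free.

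\begin{definition}
Let $L$ be a line bundle on a projective manifold $X$ of dimension $n$.
\begin{enumerate}
\item $L$ is \emph{$q$-ample} if every coherent sheaf $\sF$ satisfies $H^i(X,\sF\otimes L^m)=0$ for $i>q$ and all large $m$.
\item $L$ is \emph{$p$-positive} if it has a smooth Hermitian metric whose curvature has at least $n-p$ positive eigenvalues everywhere.
\end{enumerate}
\end{definition}

\begin{theorem}[Andreotti--Grauert \cite{AG62}]
If $L$ is $q$-positive, then $L$ is $q$-ample.
\end{theorem}

\noindent Demailly, Peternell and Schneider \cite{DPS96} asked for the converse. Matsumura \cite{Mat13} proved it on surfaces, and Yang \cite{Yang19} proved it for $q=n-1$ in every dimension. Ottem \cite[Theorem~10.3]{Ott12} disproved it for $n/2-1<q<n-2$. What remains is a quantitative question.

\begin{problem}\label{Q}
Given $n$ and $q<n$, what is the least $p$ such that every $q$-ample line bundle on a projective $n$-fold is $p$-positive?
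\end{problem}

\noindent Yang's theorem gives $p\leq n-1$, and Ottem's theorem gives $p\geq q+1$ in his range. Recently Du and Xie \cite{DX26} found an ample vector bundle of rank two on a surface with no Griffiths semipositive metric (see also \cite{OAI26}), and Liu and Wan \cite{LW26} found such bundles with no semipositive Finsler metric. On the projectivized bundle, the latter result amounts in substance to $p=2$ for $n=3$ and $q=1$. These works leave open whether $p$ has to grow with $n$ when $q$ is fixed.

We determine the growth for $q=1$, allowing metrics with corners in the sense of Diederich and Forn{\ae}ss \cite{DF85}.

\begin{definition}
$L$ is \emph{$p$-positive with corners} if it has a continuous Hermitian metric whose weight is locally the maximum of finitely many smooth functions, each with at least $n-p$ positive Levi eigenvalues.
\end{definition}

\noindent A $p$-positive line bundle is $p$-positive with corners. Our main result is that a $1$-ample line bundle can lose half of all the eigenvalues.

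\begin{theorem}\label{A}
For every $n\geq3$ there is a $1$-ample line bundle $L$ on a rational projective manifold of dimension $n$ which is not $p$-positive with corners for any $p<n/2$. In particular, the curvature of every smooth Hermitian metric on $L$ has at most $\lfloor n/2\rfloor$ positive eigenvalues at some point.
\end{theorem}

\noindent These examples are extremal.

\begin{proposition}\label{B}
A $1$-ample line bundle on a projective manifold of dimension $n\geq2$ is $\lceil n/2\rceil$-positive with corners.
\end{proposition}

\noindent Hence, for $q=1$ and metrics with corners, Problem \ref{Q} has the following answer in every dimension.

\begin{corollary}
For $n\geq3$ and $0\leq p\leq n-1$, the following are equivalent:
\begin{enumerate}
\item every $1$-ample line bundle on a projective $n$-fold is $p$-positive with corners;
\item $p\geq n/2$.
\end{enumerate}
\end{corollary}

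\noindent The loss of about $n/2$ eigenvalues persists for larger $q$, until Yang's bound is reached.

\begin{theorem}\label{C}
Let $n\geq3$ and $1\leq q\leq n-1$. There is a $q$-ample line bundle on a projective $n$-fold which is not $p$-positive with corners
\begin{enumerate}
\item for any $p<q+\lfloor n/2\rfloor-1$, if $n\geq2q+2$;
\item for any $p<n-1$, if $n\leq 2q+1$.
\end{enumerate}
\end{theorem}

\noindent The construction also measures the failure of Griffiths' conjecture in rank two. The case $c=1$ is the theorem of Du and Xie.

\begin{corollary}\label{D}
For every $c\geq1$ there is an ample vector bundle $E$ of rank two on a projective manifold of dimension $2c$ with the following property. For every smooth Hermitian metric on $E$, there is a vector $v\in E$ such that the $(1,1)$-form $\langle\sqrt{-1}\,\Theta(E)v,v\rangle$ has at least $c$ negative eigenvalues.
\end{corollary}

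The examples in Theorem \ref{A} are blow-ups of flag manifolds along many Schubert varieties of codimension two. They are $1$-ample for a Zariski open set of centres. When the centres gather in clusters, a metric with too many positive eigenvalues produces a singular metric on a flag manifold, which a torus action rules out. The strategy of playing Zariski openness against an analytic obstruction is that of \cite{DX26}. The way in which many small poles add up to a large one is modelled on Bombieri's Schwarz lemma \cite{Bom70}. Proposition \ref{B} is proved separately in the last section.

\begin{remark}
Two questions are not settled here. For $n\geq4$ we do not know whether the metric in Proposition \ref{B} can be taken smooth, so for smooth metrics we only obtain $n/2\leq p\leq n-1$. We also do not know whether Theorem \ref{C}(1) is optimal for $q\geq2$. Part (2) is optimal by \cite{Yang19}.
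\end{remark}

\section{Metrics with corners on complex manifolds}

We write $dd^c=\sqrt{-1}\,\partial\bp$, and $n_+(\alpha)$ for the number of positive eigenvalues of a real $(1,1)$-form $\alpha$ at a point. The curvature form of a Hermitian line bundle $L$ is $\theta_L$. Multiplying the metric by $e^{-u}$ changes it to $\theta_L+dd^cu$. We often write line bundles additively and allow rational coefficients, which can be cleared by passing to a multiple.

\begin{definition}
Let $\theta$ be a smooth real $(1,1)$-form on a complex manifold $M$.
\begin{enumerate}
\item $\sC_d(M,\theta)$ is the set of functions which are locally the maximum of finitely many smooth functions $f$ with $n_+(\theta+dd^cf)\geq d$.
\item Let $u:M\to[-\infty,\infty)$ be upper semicontinuous. A smooth function $w$ is a \emph{test function} for $u$ at $x$ if $u(x)>-\infty$ and $u-w$ has a local maximum at $x$. We write $u\in\sW_d(M,\theta)$ if, for all such $w$ and $x$, the form $\theta+dd^cw$ has at least $d$ nonnegative eigenvalues at $x$.
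\end{enumerate}
\end{definition}

\noindent Thus $L$ is $p$-positive with corners if and only if $\sC_{n-p}(X,\theta_L)\neq\emptyset$. The second class is the viscosity form of the $p$-plurisubharmonic functions of Hunt and Murray \cite{HM78}; see \cite{PZ18}.

\begin{lemma}\label{weak}
\begin{enumerate}
\item Let $u$ be continuous. Suppose that near each point $x$ there is a smooth $f\leq u$ with $f(x)=u(x)$ and $n_+(\theta+dd^cf)\geq d$ at $x$. Then $u\in\sW_d(M,\theta)$. In particular $\sC_d\subset\sW_d$.
\item For functions in $\sW_d(M,\theta)$ which are uniformly bounded above, the regularized supremum $(\sup u_i)^*$ and the upper limit $\limsup_{i\to\infty,\,y\to x}u_i(y)$ belong to $\sW_d(M,\theta)$.
\item If $Z$ is a divisor and $u\in\sW_d(M\setminus Z,\theta)$ is bounded above, then its least upper semicontinuous extension is in $\sW_d(M,\theta)$.
\item Suppose that $u\in\sW_d(M,\theta)$ equals $-\infty$ outside a closed analytic set $Y$. If $Y$ is smooth, then $u|_Y\in\sW_d(Y,\theta|_Y)$. If $\dim Y<d$, then $u\equiv-\infty$.
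\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a test function at $x$ satisfies $dd^cw\geq dd^cf$ there. Assertion (2) is the stability of viscosity subsolutions \cite[\S4, \S6]{CIL92}, applied to the $d$-th largest eigenvalue. For (3), write $Z=\{g=0\}$ locally, with $|g|\leq1$, and apply (2) to the functions $u+\eps\log|g|^2$.

For (4), write $Y=\{z''=0\}$ locally and extend a test function $w$ for $u|_Y$ to $M$. Then $w-C|z''|^2$ is a test function for $u$. For large $C$, its form has no more nonnegative eigenvalues than $(\theta+dd^cw)|_Y$. This proves the first claim. If $u(x)>-\infty$, then $C|z-x|^2$ is a test function at a point near $x$ for large $C$. So if $\dim Y<d$, then $u=-\infty$ on the regular part of $Y$, and we repeat the argument with the singular locus.
\end{proof}

The rest of this section is needed only for Proposition \ref{B}. Let $X$ be a compact complex manifold of dimension $n\geq2$. The next lemma is Perron's method; compare \cite{Bun90} and the duality of \cite{HL09}.

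\begin{lemma}\label{perron}
Let $-\infty<a<b\leq\infty$. Let $\sF$ be the set of continuous real functions $u$ on $X$ with $a\leq u\leq b$ whose restriction to $\{u>a\}$ lies in $\sC_d(\{u>a\},\theta)$. Put $U=\sup\sF$, which is lower semicontinuous.
\begin{enumerate}
\item If $f$ is continuous and $U>f$ on a compact set, then some $u\in\sF$ satisfies $u>f$ there.
\item If $U(x)<b$, $f$ is smooth and $U-f$ has a local minimum at $x$, then $n_+(\theta+dd^cf)<d$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\sF$ contains the constant $a$ and is closed under finite maxima, which gives (1). Suppose (2) fails. After adding a constant to $f$ and subtracting $\eps|z-x|^2$, we have $f(x)=U(x)$ and a small closed ball $B$ about $x$ such that $f<b$ and $n_+(\theta+dd^cf)\geq d$ on $B$, while $f<U$ on $\partial B$. Choose $u\in\sF$ with $u>f$ on $\partial B$. For small $\eps'>0$, replacing $u$ by $\max(u,f+\eps')$ on $B$ gives an element of $\sF$ which exceeds $U$ at $x$.
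\end{proof}

\noindent Taking $a=0$, $b=\infty$ and $\psi=-U$, we obtain

\begin{corollary}\label{dual}
If $\sC_d(X,\theta)=\emptyset$, then there is $\psi\in\sW_{n-d+1}(X,-\theta)$ with $\max\psi=0$.
\end{corollary}

\noindent For $\theta=0$ the following is a case of the smoothing theorem of \cite{DF85}. We include a proof for general $\theta$.

\begin{lemma}\label{smooth}
Assume $2d\geq n+2$. Let $w$ be continuous on $X$ and of class $\sC_d(\cdot,\theta)$ near a compact set $K$. Then $w$ is a uniform limit of smooth functions $f$ with $n_+(\theta+dd^cf)\geq2$ on $K$.
\end{lemma}

\begin{proof}
It suffices to approximate $w$ near $K$. Fix a Hermitian form $\omega$. Cover $K$ by finitely many balls $B_i'\Subset B_i$ such that $w$ is a finite maximum near $\overline{B_i}$. Lower each smooth piece slightly near $\partial B_i$, leaving it unchanged on $B_i'$, and extend it smoothly to $X$ so that it is less than $w$ outside $B_i$. We get finitely many $f_a\in C^\infty(X)$ with $w=\max f_a$ near $K$ such that, for all small $\gamma>0$,
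\begin{equation}\label{active}
n_+(\theta-\gamma\omega+dd^cf_a)\geq d\quad\text{wherever $f_a$ attains the maximum on $K$.}
\end{equation}
This property survives small $C^2$ perturbations. By Thom's transversality theorem we may therefore assume that, for distinct $a,b,c$, the set where $f_a=f_b=f_c$ and $\partial(f_a-f_b)\wedge\partial(f_a-f_c)=0$ is countable. Indeed, these conditions have real codimension at least $2+2(n-1)$ in the space of $1$-jets.

Let $\Sigma\subset K$ be the compact set where at least three of the $f_a$ attain the maximum. It is a countable union of compact sets $\Sigma_i$, $i\geq1$, each with real functions $r_{i1},r_{i2}\in C^\infty(X)$ which vanish on $\Sigma_i$ and satisfy $\partial r_{i1}\wedge\partial r_{i2}\neq0$ there. Put
$$h_i=\eps_i\sum_{j=1}^2(r_{ij}^2+\tau_i^2)^{1/2}.$$
Choose $\eps_i>0$ so that $h_i\leq2^{-i}\gamma$ and $dd^ch_i\geq-2^{-i}\gamma\omega$ for all $0<\tau_i\leq1$. Take $R$ with $\theta+dd^cf_a\geq-R\omega$ for all $a$. For small $\tau_i$ we have $n_+(dd^ch_i-(R+\gamma)\omega)\geq2$ on a neighbourhood of $\Sigma_i$. Finitely many of these neighbourhoods cover $\Sigma$. Let $h$ be the sum of the corresponding $h_i$, and set
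$$f=h+\beta^{-1}\log\sum_a e^{\beta f_a}.$$
Then $dd^cf\geq dd^ch+\sum\lambda_add^cf_a$, where $\lambda_a=e^{\beta f_a}/\sum_b e^{\beta f_b}$.

Suppose that $f$ fails the conclusion for arbitrarily large $\beta$. In the limit we get $x\in K$ and a convex combination, involving only functions which attain the maximum at $x$, with $n_+(\theta+dd^ch+\sum\lambda_add^cf_a)\leq1$ at $x$. The choice of $h$ excludes $x\in\Sigma$. So at most two functions occur, and by \eqref{active} the form is positive on a subspace of dimension $2d-n\geq2$. This is a contradiction.
\end{proof}

\section{Line bundles on blown-up flag manifolds}

Our source of $q$-ample line bundles is \cite[Proposition~4.1]{Ott12}, with a rational twist.

\begin{lemma}\label{taut}
Let $E$ be a vector bundle of rank $q+1$ on a projective manifold $B$, and $D$ a $\Q$-line bundle such that $E\langle D\rangle$ is ample. Let $\Lambda$ be the tautological subbundle on the bundle $X$ of lines in $E$. Then $\Lambda+D$ is $q$-ample.
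\end{lemma}

\begin{proof}
By \cite[Lemma~2.1]{Ott12} it suffices to test line bundles $a\Lambda+M$, with $M$ from $B$. For large and divisible $m$,
$$H^i(X,(m+a)\Lambda+mD+M)=H^{i-q}\big(B,S^{m+a-q-1}E\otimes\det E\otimes(mD+M)\big).$$
This is zero for $i>q$ by Serre vanishing.
\end{proof}

Let $V=\C^r$, $r\geq2$, with orthonormal basis $\ell_1,\dots,\ell_r$. Let $G$ be the Grassmannian of two-dimensional quotients of $V$, with universal quotient $Q$, and put $A=\det Q$. Let $F=F(V)$ be the bundle of lines $\Lambda\subset Q$. It is a flag manifold of dimension $2r-3$, and $Q/\Lambda$ is the pull-back of $\sO(1)$ under a map $\xi:F\to\PP^{r-1}$. We give $Q$ the quotient metric and all the line bundles below the induced metrics. A vector $v\in V$ is also regarded as a section of $Q$, with pointwise norm $|v|$.

For a family $\sV=(v_1,\dots,v_N)$ in $V$, put
$$B_\sV=\{(x,z_1,\dots,z_N)\ :\ x\in G,\ z_\nu\subset Q_x\text{ is a line containing }v_\nu(x)\}$$
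and $X_\sV=F\times_GB_\sV$. Let $E_\nu$ be the line bundle with fibre $z_\nu$. Then $v_\nu$ is a section of $E_\nu$, and $dd^c\log|v_\nu|^2=-\theta_{E_\nu}$ where $v_\nu\neq0$.

Call $\sV$ \emph{general} if any $r$ or fewer of its members are linearly independent. In that case the $v_\nu$ which vanish at a point of $G$ are independent, so their components are part of a coordinate system there. Hence $B_\sV$ and $X_\sV$ are smooth, and they are the blow-ups of $G$ and $F$ along the loci $\{v_\nu=0\}$. Put
$$D=rA-\sum_{\nu=1}^NE_\nu .$$
It is important that the coefficient of $A$ does not depend on $N$.

\begin{lemma}\label{ample}
Fix $N$. For every sufficiently small rational $\kappa>0$, there is a nonempty Zariski open set of general families $\sV\in V^N$ for which $Q\langle\kappa D\rangle$ is ample on $B_\sV$.
\end{lemma}

\begin{proof}
Take one general $\sV$, and consider the fibre of $\xi:X_\sV\to\PP^{r-1}$ over a hyperplane of $V$. The set $I$ of indices $\nu$ with $v_\nu$ in this hyperplane has at most $r-1$ elements. For $\nu\notin I$, the section $v_\nu$ determines $z_\nu$ and trivializes $E_\nu$ along the fibre. So on the fibre
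$$D=(r-|I|)A+\sum_{\nu\in I}(A-E_\nu).$$
The bundles $A$ and $A-E_\nu=Q/z_\nu$ are globally generated, and together they separate the points of the fibre. Hence $D$ is ample relative to $\xi$, and $Q/\Lambda+\kappa D$ is ample for small $\kappa$. This means that $Q\langle\kappa D\rangle$ is ample. For fixed $\kappa$, ampleness is Zariski open in $\sV$ by \cite[Theorem~1.2.17]{Laz04}.
\end{proof}

\noindent The obstruction comes from the following result.

\begin{proposition}\label{torus}
Let $r\geq2$ and $0\leq\delta<\mu<1/r$. If $u\in\sW_{r-1}(F,\theta_\Lambda+\delta\theta_A)$ and
$$u\leq\mu\sum_{j=1}^r\log|\ell_j|^2+O(1),$$
then $u\equiv-\infty$.
\end{proposition}

\begin{proof}
Suppose not. Let $Y=X_{(\ell_1,\dots,\ell_r)}$ and $\theta=\theta_\Lambda+\delta\theta_A-\mu\sum\theta_{E_j}$. By Lemma \ref{weak}(3), $u-\mu\sum\log|\ell_j|^2$ extends to some $v\in\sW_{r-1}(Y,\theta)$ which is not identically $-\infty$.

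\emph{Step 1. We make $v$ equivariant.} The torus $T=(\C^*)^r$ acts on $Y$ and on our line bundles, and its compact subgroup preserves the metrics. For each of these line bundles, $\tau\in T$ defines the function $\log(|e|^2/|\tau e|^2)$ on $Y$, where $e$ is a nonzero vector in the fibre. Let $\varphi_\tau$ be the combination of these functions with the coefficients in $\theta$. Then $dd^c\varphi_\tau=\tau^*\theta-\theta$, so
$$S_\tau v=v\circ\tau+\varphi_\tau$$
defines an action of $T$ on $\sW_{r-1}(Y,\theta)$. Write $y=(\log|\tau_j|^2)\in\R^r$. We have $|\varphi_\tau|\leq C|y|$. Hence $m(y)=\max S_\tau v$ depends only on $y$ and is Lipschitz.

Let $y_\eps$ maximize $m(y)-\eps|y|^2$, and let $\tau_\eps\in T$ lie over it. The vectors $2\eps y_\eps$ are bounded, so they converge to some $\chi\in\R^r$ along a sequence $\eps\to0$. The functions $v_\eps=S_{\tau_\eps}v-m(y_\eps)$ satisfy
$$\max v_\eps=0,\qquad S_\tau v_\eps\leq2\eps y_\eps\cdot y+\eps|y|^2 .$$
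Their upper limit $v'$ has $\max v'=0$ and $S_\tau v'\leq\chi\cdot y$ for all $\tau$. By Lemma \ref{weak}(2), the function $v''=(\sup_\tau(S_\tau v'-\chi\cdot y))^*$ lies in $\sW_{r-1}(Y,\theta)$. It satisfies
$$\max v''=0,\qquad S_\tau v''=v''+\chi\cdot y .$$

\emph{Step 2. We locate the set $\{v''>-\infty\}$.} Let $x$ be a point of it. Then $\varphi_\tau(x)\geq v''(x)+\chi\cdot y$ for all $\tau$. The orbit map of $x$ under the $j$-th factor of $T$ extends to $\gamma_j:\PP^1\to Y$. On this factor $\varphi_\tau(x)$ is a function of $y_j$, and it is a potential of $\gamma_j^*\theta$. Its asymptotic slope is at least $\chi_j$ at $+\infty$ and at most $\chi_j$ at $-\infty$. Therefore
\begin{equation}\label{degree}
\deg\gamma_j^*\Big(\Lambda+\delta A-\mu\sum_iE_i\Big)\geq0 .
\end{equation}
The point $x$ consists of a plane $Q_x$, spanning vectors $\ell_i(x)$, lines $z_i\ni\ell_i(x)$ and a line $\Lambda_x$. Along $\gamma_j$ the vector $\ell_j(x)$ is rescaled and the other data are constant. Choose $j$ with $\ell_j(x)\notin\Lambda_x$, and let $Q'$ be the span of the other $\ell_i(x)$.

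Suppose $Q'=Q_x$. Then $\gamma_j^*Q=\sO(1)\oplus\sO$. A constant line in $Q_x$ gives a subbundle of degree $1$ if it is $\C\ell_j(x)$, and of degree $0$ otherwise. So $\Lambda$ has degree $0$, both $A$ and $E_j$ have degree $1$, and the other $E_i$ have degree at least $0$. The degree in \eqref{degree} is then at most $\delta-\mu<0$.

Hence $Q'$ is a line, and $\gamma_j$ lies over a single point of $G$. Now $A$ has degree $0$. A line gives a subbundle of degree $0$ if it is $Q'$ or $\C\ell_j(x)$, and of degree $-1$ otherwise. If $\Lambda_x\neq Q'$, the degree in \eqref{degree} is at most $-1+r\mu<0$. We conclude that $\Lambda_x=Q'$.

Thus $v''=-\infty$ outside the union of the sets $Y_j=\{\ell_i\in\Lambda\text{ for all }i\neq j\}$. The image of $Y_j$ in $F$ is a $\PP^{r-2}$ with homogeneous coordinates $\ell_i$, $i\neq j$. Over a point where $s$ of these coordinates vanish, the fibre is $(\PP^1)^s$. So $\dim Y_j=r-2$, and Lemma \ref{weak}(4) gives $v''\equiv-\infty$, a contradiction.
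\end{proof}

Lemma \ref{ample} only provides poles of order $\kappa$, against the larger coefficient $r\kappa$ of $A$. We now gather many of these poles near each $\ell_j$. Fix $r\geq3$ and $k\geq1$. For $t>0$ let $\Gamma_t=\{w\in\C^2:w_1^k=w_2^k=t^k\}$. Let $\sV_t$ be the family of the $N=r\binom{r-1}{2}k^2$ vectors
$$\ell_j-w_1\ell_a-w_2\ell_b,\qquad w\in\Gamma_t,\quad a<b,\quad j\notin\{a,b\}.$$
For any family $\sV$, let $G^\circ\subset G$ be the open set where no member of $\sV$ vanishes.

\begin{lemma}\label{schwarz}
Fix $\eta>0$. There is a constant $C$ with the following property. Let $t$ be small, and let $\sV=(v_{jab,w})$ be sufficiently close to $\sV_t$, depending on $t$. Then there are lower semicontinuous functions $\Psi_j:G^\circ\to\R$, $1\leq j\leq r$, such that
\begin{enumerate}
\item $\Psi_j\leq\log(|\ell_j|^2+t^2)+C$;
\item $\Psi_j\geq\log|\ell_j|^2-C$ where $|\ell_j|\geq6t$;
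\item $\Psi_j\geq k^{-1}\sum_{a,b,w}\log|v_{jab,w}|^2-C_t$, for some constant $C_t$;
\item near each $x\in G^\circ$ there is a smooth $f\geq\Psi_j$ with $f(x)=\Psi_j(x)$ and $dd^cf\leq\eta\theta_A$ on a complex hyperplane in $T_xG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|w\|=\max|w_i|$. By Lagrange interpolation there are polynomial maps $\sigma_{jab}:\C^2\to V$ which take the values $v_{jab,w}$ on $\Gamma_t$ and differ from $\ell_j-w_1\ell_a-w_2\ell_b$ by at most $t$ in $C^1(\{\|w\|\leq2\})$. Let $J_{jab}(x,w)\in A_x$ be the image of $\partial_1\sigma_{jab}\wedge\partial_2\sigma_{jab}$, so that $|J_{jab}|\leq2$. Put
$$g_{jab}(x,w)=\frac1k\log\big(|w_1^k-t^k|^2+|w_2^k-t^k|^2\big)-\eta\log\frac{|J_{jab}(x,w)|^2}{4}.$$
The second term is nonnegative, and $g_{jab}>0$ when $\|w\|=2$. Call $(a,b,w)$ \emph{admissible at $x$} if $\|w\|\leq2$ and $\sigma_{jab}(w)$ vanishes in $Q_x$. Let $\Psi_j(x)$ be the infimum of $0$ and of the values $g_{jab}(x,w)$ at admissible triples. For $x\in G^\circ$ an admissible $w$ is not in $\Gamma_t$. By compactness, the infimum is finite and attained, and $\Psi_j$ is lower semicontinuous.

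(1) We may assume that $|\ell_j|$ is small at $x$. Since $\sum_{a<b}|\ell_a\wedge\ell_b|^2=1$, there are $a,b\neq j$ with $|\ell_a\wedge\ell_b|\geq1/r$ at $x$. The contraction principle gives an admissible $w$ with $\|w\|\leq C(|\ell_j|+t)$, and $|J_{jab}(x,w)|\geq1/(2r)$.

(2) An admissible $w$ satisfies $|\ell_j|\leq2\|w\|+t$. So $\|w\|\geq|\ell_j|/3\geq2t$, and $|w_i^k-t^k|\geq\|w\|^k/2$ for some $i$.

(3) The zeros of $(w_1^k-t^k,w_2^k-t^k)$ are simple, so its norm is at least $c_t\operatorname{dist}(w,\Gamma_t)$ for some $c_t>0$. If $w$ is admissible and $w'\in\Gamma_t$, then $|v_{jab,w'}|\leq C\|w-w'\|$ at $x$. All the $|v_{jab,w'}|$ are bounded above, and (3) follows.

(4) If $\Psi_j(x)=0$, take $f=0$. Otherwise the infimum is attained with $\|w\|<2$ and $J_{jab}\neq0$. By the implicit function theorem, $w$ extends to an admissible holomorphic function $w(\cdot)$ near $x$. Take $f=g_{jab}(\cdot,w(\cdot))$. The $dd^c$ of the first term is pulled back from $\PP^1$, so it vanishes on a hyperplane. That of the second term is $\eta\theta_A$.
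\end{proof}

\begin{proposition}\label{main}
For every $r\geq3$ there are a general family $\sV$ and a rational $\kappa>0$ such that
\begin{enumerate}
\item $Q\langle\kappa D\rangle$ is ample on $B_\sV$, so that $L=\Lambda+\kappa D$ is $1$-ample on $X_\sV$;
\item $\sW_{r-1}(X_\sV,\theta_L)$ contains no real-valued function.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $k=4r+1$ and $\eta=1/(2r)$. This fixes $N$. Take $\kappa$ as in Lemma \ref{ample}, so small that $\mu=k\kappa/2$ is less than $1/r$. Then
$$\delta:=r\kappa+r\mu\eta=r\kappa+\mu/2<\mu .$$
A nonempty Zariski open set is dense. So for each $t$ in a sequence tending to $0$, we can choose a general $\sV$ which satisfies (1) and to which Lemma \ref{schwarz} applies. Suppose that for every such $t$ there is a real-valued $u_t\in\sW_{r-1}(X_\sV,\theta_L)$. On the preimage $F^\circ\subset F$ of $G^\circ$, we have
$$\phi_t:=u_t+\kappa\sum_\nu\log|v_\nu|^2\in\sW_{r-1}(F^\circ,\theta_\Lambda+r\kappa\theta_A).$$
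For $I\subset\{1,\dots,r\}$ put $\phi_t^I=\phi_t-\mu\sum_{j\in I}\Psi_j$. Since $\mu/k<\kappa$, Lemma \ref{schwarz}(3) shows that $\phi^I_t$ tends to $-\infty$ along $F\setminus F^\circ$. We extend it by $-\infty$, and claim that
\begin{equation}\label{rank}
\phi_t^I\in\sW_{r-1-|I|}(F,\theta_\Lambda+\delta\theta_A).
\end{equation}
Let $w$ be a test function for $\phi_t^I$ at $x$, and let $f_j$ be given by Lemma \ref{schwarz}(4). Then $w+\mu\sum_{j\in I}f_j$ is a test function for $\phi_t$. So the form
$$\theta_\Lambda+r\kappa\theta_A+dd^cw+\mu\sum_{j\in I}dd^cf_j$$
is nonnegative on a subspace of dimension $r-1$. Intersecting with the $|I|$ hyperplanes of Lemma \ref{schwarz}(4), and using $\theta_A\geq0$, we get \eqref{rank}.

Add a constant to $u_t$ so that $\max\phi_t^{\{1,\dots,r\}}=0$. By Lemma \ref{schwarz}(1),
$$\phi_t^I\leq\mu\sum_{j\notin I}\log(|\ell_j|^2+t^2)+C$$
with $C$ independent of $t$. Let $\phi^I$ be the upper limit of the $\phi_t^I$ as $t\to0$. It satisfies \eqref{rank} by Lemma \ref{weak}(2), and
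\begin{equation}\label{poles}
\phi^I\leq\mu\sum_{j\notin I}\log|\ell_j|^2+C .
\end{equation}
Since $F$ is compact, $\phi^{\{1,\dots,r\}}\not\equiv-\infty$. Choose a minimal $I$ with $\phi^I\not\equiv-\infty$. For $j\in I$ we have $\phi^{I\setminus\{j\}}\equiv-\infty$, so Lemma \ref{schwarz}(2) gives $\phi^I=-\infty$ wherever $\ell_j\neq0$.

Thus $\phi^I=-\infty$ outside the set where all $\ell_j$, $j\in I$, vanish. This set is nonempty, so $r'=r-|I|\geq2$, and it is the flag manifold $F(V')$ of $V'=V/\langle\ell_j:j\in I\rangle$ with its standard metrics. By Lemma \ref{weak}(4), $\phi^I$ restricts to an element of $\sW_{r'-1}(F(V'),\theta_\Lambda+\delta\theta_A)$. In view of \eqref{poles}, this contradicts Proposition \ref{torus} for $V'$.
\end{proof}

\section{The proofs of Theorem \ref{A}, Theorem \ref{C} and Corollary \ref{D}}

For $c\geq1$, let $(X_c,L_c)$ be the pair given by Proposition \ref{main} with $r=c+2$. Then $X_c$ is rational of dimension $2c+1$, and $\sW_{c+1}(X_c,\theta_{L_c})$ contains no real-valued function.

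\medskip\noindent\emph{The proof of Theorem \ref{A}.}
For $n=2c+1$ take $(X_c,L_c)$, and recall that $\sC_{c+1}\subset\sW_{c+1}$. For $n=2c+2$ take $L_c\boxtimes\sO(1)$ on $X_c\times\PP^1$. It is $1$-ample by the K\"unneth formula and \cite[Lemma~2.1]{Ott12}. A function of class $\sC_{c+2}$ would restrict to one of class $\sC_{c+1}$ on a slice $X_c\times\{z\}$. \qed

\medskip\noindent\emph{The proof of Corollary \ref{D}.}
The base $B=B_\sV$ of $X_c$ has dimension $2c$. Choose an ample $\Q$-line bundle $H$ on $B$ such that $Q\langle\kappa D-H\rangle$ is still ample. By \cite[Theorem~4.1.10]{Laz04} there is a finite surjective map $\pi:B'\to B$, with $B'$ smooth, such that $\pi^*(\kappa D-H)$ is represented by a line bundle $M$. The bundle $E=\pi^*Q\otimes M$ is ample.

Suppose that $E$ has a metric for which each form $\langle\sqrt{-1}\,\Theta(E)v,v\rangle$ has at least $c+1$ nonnegative eigenvalues. For a unit vector $v$, this form is the curvature of the tautological subbundle on the horizontal space at $[v]$. Adding a positive curvature form of $\pi^*H$, we get a smooth function of class $\sC_{c+1}$ for the pull-back of $\theta_{L_c}$ to $X_c\times_BB'$. Its maximum over the fibres of the map to $X_c$ is a bounded function, of class $\sC_{c+1}$ outside a divisor. By Lemma \ref{weak}(3), this contradicts Proposition \ref{main}. \qed

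\medskip For Theorem \ref{C} we combine $X_c$ with a deformation of a split bundle, of the kind used in \cite{DX26,LW26}.

\begin{lemma}\label{split}
For every $s\geq1$ there is an $(s-1)$-ample line bundle $L'$ on a projective manifold $X'$ of dimension $2s-1$ with $\sC_{2s-2}(X',-\theta_{L'})\neq\emptyset$.
\end{lemma}

\begin{proof}
For $s=1$ take $\sO(1)$ on $\PP^1$. Let $s\geq2$, $m=2s-1$ and $B=(\PP^1)^s$, and let $H_i$ be the pull-back of $\sO(1)$ from the $i$-th factor. Consider the cokernels $E_M$ of the fibrewise injective maps
$$M:\sO^{\oplus s(m-1)}\longrightarrow\bigoplus_{i=1}^sH_i^{\oplus m}.$$
A suitable block diagonal map $M_0$ has cokernel $\bigoplus H_i^{\otimes m}$. If the $i$-th block of the target is omitted, we get a map on $(\PP^1)^{s-1}$ whose degeneracy locus has expected codimension $m-s+1=s$. For general $M$, all these maps are therefore surjective. Then every nonzero covector on a fibre of $E_M$ has a nonzero component in each block. It follows that the sections of $\bigoplus H_i^{\oplus m}$ separate the points of the bundle of hyperplanes in $E_M$, so $E_M$ is ample. By Zariski openness, there is a rational $\eps>0$ such that $E_M\langle-\eps\sum H_i\rangle$ is ample for maps $M$ arbitrarily close to $M_0$. For these, $L'=\Lambda-\eps\sum H_i$ is $(s-1)$-ample on the bundle $X'$ of lines in $E_M$.

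For $M=M_0$, write a generator of $\Lambda$ as $v=(v_1,\dots,v_s)$, and put $\psi_i=(1-\eps')\log(|v_i|^2/|v|^2)$. Where $v_i\neq0$,
$$-\theta_{L'}+dd^c\psi_i=\Big(\eps\sum_j\theta_{H_j}-\eps'\theta_\Lambda\Big)-(1-\eps')m\,\theta_{H_i}.$$
The bracket is positive for small $\eps'>0$, and the last term has rank one. Hence $\max\psi_i\in\sC_{2s-2}(X',-\theta_{L'})$. After trivializing the family smoothly, compactness shows that the same holds for $M$ near $M_0$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{C}.}
(2) Take $s=q+1$ in Lemma \ref{split} and restrict to a smooth subvariety $X\subset X'$ of dimension $n$. The restriction $L$ is $q$-ample, and there is $\psi\in\sC_{n-1}(X,-\theta_L)$. Suppose $u\in\sC_2(X,\theta_L)$. At a maximum of $u+\psi$, a sum of two smooth pieces would have both a local maximum and a positive Levi eigenvalue, which is impossible.

(1) Put $c=\lfloor n/2\rfloor-q\geq1$. If $n$ is even, let $(X',L')$ be given by Lemma \ref{split} with $s=q$, and put $e=1$. If $n$ is odd, take the product of that pair with $(\PP^1,\sO(1))$, and put $e=2$. In both cases there is $\psi\in\sC_{\dim X'-e}(X',-\theta_{L'})$, and $L=L_c\boxtimes L'$ is $q$-ample on the $n$-fold $X=X_c\times X'$. Since $n-c-e=q+\lfloor n/2\rfloor-1$, it remains to show that $\sC_{c+e+1}(X,\theta_L)$ is empty.

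Suppose that it contains $u$, and put $\bar u(x)=\max_{x'}(u(x,x')+\psi(x'))$. Given $x$, let $x'$ attain this maximum. Let $f$ be the sum of smooth pieces of $u$ and $\psi$ which agree with them at $(x,x')$. Then $\theta_{L_c}+dd^cf$ is positive on a subspace $S$ of dimension $c+1$ at $(x,x')$. As $f(x,\cdot)$ has a local maximum at $x'$, we have $S\cap T_{x'}X'=0$. So $S$ is tangent to the graph of a local holomorphic map $g$ from $X_c$ to $X'$. The function $f(\cdot,g(\cdot))$ touches $\bar u$ from below at $x$. Lemma \ref{weak}(1) now gives $\bar u\in\sW_{c+1}(X_c,\theta_{L_c})$, a contradiction. \qed

\section{The proof of Proposition \ref{B}}

Let $L$ be $1$-ample on a connected projective manifold $X$. Put $c=\lfloor n/2\rfloor$ and $d=n-c+1$, so that $2d\geq n+2$. Suppose that $\sC_c(X,\theta_L)=\emptyset$. By Corollary \ref{dual} there are $\psi\in\sW_d(X,-\theta_L)$ and $x\in X$ with $\psi\leq\psi(x)=0$. We show that $\psi$ forces certain cohomology classes to have very small jets at $x$, whereas Siegel's lemma provides classes whose jets are not that small.

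Choose a very ample line bundle $H$ and sections $s_0,\dots,s_n$ without common zeros such that the $z_i=s_i/s_0$, $i\geq1$, are coordinates centred at $x$. Choose a rational section of $L$ which is a frame at $x$. These data are defined over a finitely generated field $K\subset\C$. Let $t^0\in\C^e$ be a transcendence basis of $K$. By the implicit function theorem, each embedding of $K$ in $\C$ over $\Q(t^0)$ lifts to an embedding in the ring of convergent power series at $t^0$. The lift of the inclusion spreads our data out to a smooth projective family $X_t$, with points $x_t$, over a polydisc about $t^0$, where $X_{t^0}=X$. We shrink this polydisc when needed. It is a point if $e=0$.

Extend the metric of $L$ to the family. Give $H$ a metric with $|s_i|\leq1$ whose curvature $\omega$ is positive on the fibres. Let $D_\delta\subset X_t$ be the closed coordinate polydisc of radius $\delta$ about $x_t$. Constants written $C$ do not depend on $t$, on $\delta$, or on the integer $k$ below.

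\begin{lemma}\label{transport}
There is a positive integer $C_0$ with the following property. Let $m\geq1$, let $\delta$ be small depending on $m$, and let $\max|t_i-t_i^0|\leq\delta$. Then there is a smooth $f\leq0$ on $X_t$ with $f\geq-C$ on $D_\delta$ and
$$n_+(-m\theta_L+C_0\omega+dd^cf)\geq2\quad\text{on }\{f\geq1+\log\delta\}.$$
\end{lemma}

\begin{proof}
Let $U$ be the envelope of Lemma \ref{perron} on $X_t$, for the form $\theta'=-m\theta_L+C_0\omega$ and the bounds $a=\log\delta$, $b=0$. Embed the family smoothly in a Euclidean space. For $(y,z)\in X\times X_t$ put $g=|y-z|^2$ and $\varphi=\log(1+g/\delta^2)$. We claim that
\begin{equation}\label{compare}
m\psi(y)-U(z)-\varphi(y,z)\leq0 .
\end{equation}
Otherwise the left side has a positive maximum at some $(y,z)$. There $U(z)<0$ and $g<\delta$, so $y$ and $z$ lie in one of finitely many fixed holomorphic product charts of the family. Translate both points by the same vector $v$ in this chart. The first two derivatives of their Euclidean difference are $O(\sqrt g)$. Hence the Levi form of $g$ at $(v,v)$ is at most $Cg|v|^2$, and that of $\varphi$ is at most $C|v|^2$.

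Apply the theorem on sums \cite[Theorem~3.2]{CIL92}, after truncating $\psi$ from below near $y$, and take Hermitian parts. We get Hermitian forms $Y$ and $Z$ with $Y\leq Z+C\omega$. Here $Y$ is a limit of Levi forms of test functions for $m\psi$ at points tending to $y$. Likewise $Z$ is a limit of Levi forms of functions touching $U$ from below, at points tending to $z$ where $U<0$. So $-m\theta_L(y)+Y$ has at least $d$ nonnegative eigenvalues, while $n_+(\theta'(z)+Z)<d$. But
$$\theta'(z)+Z\geq-m\theta_L(y)+Y+(C_0-C-Cm\sqrt\delta)\,\omega ,$$
with $C$ independent of $m$. This is a contradiction if $C_0>C+1$ and $\delta$ is small.

Taking $y=x$ in \eqref{compare} gives $U\geq-C$ on $D_\delta$. By Lemma \ref{perron}(1), some $w\in\sF$ satisfies $w>-C-1$ there. Apply Lemma \ref{smooth} to $w$ and the compact set $\{w\geq1+\log\delta\}$, with error less than $1$, and subtract $1$.
\end{proof}

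The $1$-ample cone is open by Totaro's theorem \cite{Tot13}. Fix $m$ such that $P_1=L^m\otimes H^{-C_0-1}$ is $1$-ample on $X$, and fix $\eta\in(0,1)$ with $\eta\theta_{P_1}\leq(1-\eta)\omega$ on all fibres. For $f$ as in Lemma \ref{transport} and $1-\eta\leq\lambda\leq1$, we then have
\begin{equation}\label{room}
n_+(-\theta_{P_1}+\lambda\,dd^cf)\geq2\quad\text{on }\{f\geq1+\log\delta\}.
\end{equation}
Fix $l$ with $l\eta\geq2n+2$ such that, for $P=P_1^l$, the bundles $P\otimes H^{-i}$ with $0\leq i\leq n$ are $1$-ample on $X$. Consider the complex
$$\sK_k=\big[(P^k\otimes H^{-k})^{\oplus n}\xrightarrow{\ \iota\ }P^k\big],\qquad\iota=(s_1^k,\dots,s_n^k),$$
in degrees $-1$ and $0$. A class $\alpha\in\HH^0(X_t,\sK_k)$ is represented by a pair $u=(u_0,u_1)$ of a smooth section and a $(0,1)$-form with $\bp u_0=\iota u_1$ and $\bp u_1=0$, modulo the pairs $(\iota g,\bp g)$. Let $\|\alpha\|$ be the least $L^2$ norm of a representative. The class defines a germ at $x_t$ of the cokernel of $\iota$. In our frames this germ is a polynomial $\sum a_\gamma(\alpha)z^\gamma$ with $0\leq\gamma_i<k$, which we call the \emph{jet} of $\alpha$.

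\begin{lemma}\label{small}
Let $\delta$ be small and $\max|t_i-t^0_i|\leq\delta$. There is a constant $C_{\delta,t}$ such that, for all $k$, $\gamma$ and $\alpha\in\HH^0(X_t,\sK_k)$,
$$|a_\gamma(\alpha)|\leq C_{\delta,t}\,(C\delta)^k\|\alpha\| .$$
\end{lemma}

\begin{proof}
Let $\rho$ be smooth and convex, with $\rho=0$ on $(-\infty,0]$ and $\rho'=1$ on $[1,\infty)$. For $0\leq s\leq T=-1-\log\delta$ put
$$\Phi_s=l\rho(f+s),\qquad\Omega_s=\{\rho'(f+s)\geq1-\eta\}.$$
By \eqref{room}, the form $-\theta_P+dd^c\Phi_s$ has at least two positive eigenvalues on $\Omega_s$. Let $N(s)$ be the least value of $\int|u|^2e^{k\Phi_s}$ over the representatives of $\alpha$. By Hodge theory it is attained by a smooth pair with $\bp^*u_1=-\iota^*u_0$. As $\iota$ is bounded independently of $k$, the squared weighted norms of $\bp u_i$ and $\bp^*u_i$ are $O(N(s))$.

Fix $s_0$. By \cite[Proposition~2.2]{Yang19}, whose proof applies on any compact subset, there is a Hermitian metric on $X_t$ for which the sum of any $n-1$ eigenvalues of $-\theta_P+dd^c\Phi_s$ is positive near $\Omega_{s_0}$, for all $s$ near $s_0$. Use this metric for these $s$. Nakano's inequality \cite[\S1.4]{MM07}, applied to $u_0$ and $u_1$ multiplied by a cutoff function, gives
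$$k\int_{\Omega_s}|u|^2e^{k\Phi_s}\leq C_{\delta,t}N(s)$$
for the minimizer. We have $\partial_s\Phi_s\leq l$ everywhere, and $\partial_s\Phi_s\leq l(1-\eta)$ outside $\Omega_s$. So the upper right derivative of $N$ is at most $(kl(1-\eta)+C_{\delta,t})N$. Finitely many metrics suffice for $[0,T]$, and each change of metric costs a factor independent of $k$. Hence
$$N(T)\leq C_{\delta,t}\,e^{kl(1-\eta)T}\|\alpha\|^2 .$$
On $D_\delta$ we have $\Phi_T\geq lT-C$. So $\alpha$ has a representative with
$$\|u\|_{L^2(D_\delta)}\leq C_{\delta,t}\,C^k\delta^{(n+1)k}\|\alpha\| .$$
Solve $\bp g=u_1$ on the interior of $D_\delta$, in our frames, with H\"ormander's $L^2$ estimate. The holomorphic function $u_0-\iota g$ satisfies a bound of the same form, and the $a_\gamma(\alpha)$ are among its Taylor coefficients. Cauchy's inequalities cost a factor $C^k\delta^{-nk}$.
\end{proof}

For a nonzero $G\in\Z[t_1,\dots,t_e]$, define its \emph{size} as $\sigma(G)=\deg G+\log M(G)$, where $M$ is the Mahler measure. Let $m_\delta(G)$ be the mean of $\log|G|$ on the torus $\{|t_i-t_i^0|=\delta\text{ for all }i\}$. Both quantities are additive under products. We use Siegel's lemma, and the fact that the coefficients of a polynomial are at most $2^{e\deg G}M(G)$; see \cite[\S1.6, \S2.9]{BG06}.

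\begin{lemma}\label{siegel}
For all large $k$ there is a nonzero $G_k\in\Z[t]$ with $\sigma(G_k)\leq Ck$ and the following property. For each $t$ in a fixed neighbourhood of $t^0$, some $\alpha\in\HH^0(X_t,\sK_k)$ satisfies
$$\|\alpha\|\leq C^k,\qquad|G_k(t)|\leq C^k\max_\gamma|a_\gamma(\alpha)| .$$
\end{lemma}

\begin{proof}
We work over $K$ and identify $\Q(t^0)$ with $\Q(t)$. The Koszul complex of $s_1^k,\dots,s_n^k$, twisted by $P^k$, resolves a sheaf with finite support. It contains $\sK_k$, and its other terms are sums of copies of $(P\otimes H^{-i})^k$ in degree $-i$, with $i\geq2$. For large $k$ these have $H^i=0$, by $1$-ampleness. So every jet comes from $\HH^0(X,\sK_k)$. The jets form a $K$-vector space of dimension $k^n$.

Choose $a>0$ such that $P\otimes H^{a-1}$ is ample. Use the cover $\{s_\nu\neq0\}$, $0\leq\nu\leq n$, and \v Cech cochains with poles of order at most $ak$ along each divisor $\{s_\nu=0\}$. These compute $\HH^0(X,\sK_k)$ for large $k$, by Serre vanishing and the exactness of the Koszul complex of $s_0^{ak},\dots,s_n^{ak}$. The numerators of a cochain of total degree $0$ are sections of the $k$-th powers of two fixed ample line bundles. Using our frames, we regard them as elements of $K(X)$.

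Call an element depending on $k$ \emph{moderate} if it is the value, at a fixed finite list of elements, of an integer polynomial of size $O(k)$. In a finite extension of a rational function field over $\Q$, multiplication by a moderate element has a matrix whose entries are integer polynomials of size $O(k)$, divided by a common such polynomial. Section rings of ample line bundles are finitely generated. So the cochains of degree $0$ have a $\Q(t)$-basis of $O(k^n)$ elements, given by monomials in fixed generators times elements of a fixed basis of $K$. Expand the cocycle conditions in a basis of $K(X)$ over $\Q(t,z)$, clear denominators, and compare coefficients in $z$. We get linear equations whose coefficients lie in $\Z[t]$ and have size $O(k)$.

Among the unknowns, choose a coordinate system on the space of cocycles with zero jet, and set these unknowns equal to zero. There remain $N\leq Ck^n$ unknowns and $R\leq N-k^n$ independent equations, and every nonzero solution has a nonzero jet. Seek the unknowns in $\Z[t]$, with degree less than $bk$ in each variable. This gives at most $R(bk+Ck)^e$ equations in $N(bk)^e$ integers, with coefficients bounded by $C^k$. For a large fixed $b$, the ratio of these two numbers is bounded away from $1$. Siegel's lemma gives a nonzero solution bounded by $C^k$.

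The resulting cocycle is moderate, so it spreads out over a fixed neighbourhood of $t^0$. A fixed partition of unity turns it into a Dolbeault representative of norm at most $C^k$.

Its jet coefficients are moderate elements of $K$, by Eisenstein's argument. Indeed, let $y_1,\dots,y_h$ vanish at $x$ and generate the $K$-algebra of a small affine neighbourhood of $x$. Then $y_j=\sum c_{ji}z_i+p_j(y)$, where the polynomial $p_j$ has no terms of degree less than $2$. By iteration, the coefficient of $z^\gamma$ in $y_j$ is a polynomial of degree at most $2|\gamma|$ in the coefficients of this system. Its own coefficients are nonnegative integers with sum at most $C^{|\gamma|}$, as one sees by setting all coefficients of the system equal to $1$ and applying the implicit function theorem.

Choose $\gamma$ with $a_\gamma\neq0$. Let $G_k$ be the norm of $a_\gamma$ from $K$ to $\Q(t)$, multiplied by a denominator of size $O(k)$. The other conjugates of $a_\gamma$ are bounded by $C^k$ near $t^0$, which gives the last inequality.
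\end{proof}

\noindent The last lemma uses resultants in the manner of Gelfond.

\begin{lemma}\label{gelfond}
For every $\eps\in(0,1]$ there is $\delta_0>0$ such that
$$m_\delta(G)\geq\eps\,\sigma(G)\log\delta$$
for all $0<\delta<\delta_0$ and all nonzero $G\in\Z[t_1,\dots,t_e]$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. By additivity and induction, we may assume that $G$ is irreducible, of degree $D\geq1$ in $t_e$. Only finitely many $G$ have $\sigma=\sigma(G)<2/\eps$, and each satisfies $m_\delta(G)\geq\log|G(t^0)|>-\infty$. So we may also assume $\eps\sigma\geq2$.

Suppose that the inequality fails, and write $G=\sum g_j(t')(t_e-t_e^0)^j$. On the torus of radius $\delta$ in the other variables,
$$|g_j|\leq C^\sigma\min(1,\delta^{\eps\sigma-j}).$$
The resultant $R$ of $G$ and $\partial G/\partial t_e$ with respect to $t_e$ is a nonzero element of $\Z[t']$ with $\sigma(R)\leq CD\sigma$. Write its Sylvester matrix in the basis $(t_e-t_e^0)^j$, $0\leq j\leq2D-2$. The $j$-th column involves only $g_0,\dots,g_{j+1}$. So at least $\eps D/4$ columns are bounded by $C^\sigma\delta^{\eps\sigma/2}$, and
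$$m_\delta(R)\leq CD\sigma+\tfrac18\eps^2D\sigma\log\delta .$$
The induction hypothesis gives $m_\delta(R)\geq\frac1{16}\eps^2D\sigma\log\delta$. These bounds are incompatible once $\delta$ is small, independently of $G$.
\end{proof}

\noindent\emph{The proof of Proposition \ref{B}.}
Fix a small $\delta$. By Lemmas \ref{small} and \ref{siegel},
$$\limsup_{k\to\infty}k^{-1}\log|G_k(t)|\leq\log(C\delta)$$
at every point of the torus of radius $\delta$ about $t^0$. The functions $k^{-1}\log|G_k|$ are uniformly bounded above there, so Fatou's lemma gives $\limsup k^{-1}m_\delta(G_k)\leq\log(C\delta)$. On the other hand $\sigma(G_k)\leq Ck$, so Lemma \ref{gelfond} gives $k^{-1}m_\delta(G_k)\geq\frac12\log\delta$. Since $C$ does not depend on $\delta$, this is absurd for small $\delta$. Hence $\sC_c(X,\theta_L)\neq\emptyset$. \qed

\begin{thebibliography}{Yang19}

\bibitem[AG62]{AG62} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

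\bibitem[Bom70]{Bom70} E. Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970), 267--287.

\bibitem[BG06]{BG06} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Bun90]{Bun90} L. Bungart, \emph{Piecewise smooth approximations to $q$-plurisubharmonic functions}, Pacific J. Math. \textbf{142} (1990), 227--244.

\bibitem[CIL92]{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[DPS96]{DPS96} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Holomorphic line bundles with partially vanishing cohomology}, Proceedings of the Hirzebruch 65 Conference on Algebraic Geometry, Bar-Ilan Univ., 1996, 165--198.

\bibitem[DF85]{DF85} K. Diederich and J. E. Forn{\ae}ss, \emph{Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. \textbf{82} (1985), 291--305.

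\bibitem[DX26]{DX26} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[HL09]{HL09} F. R. Harvey and H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem[HM78]{HM78} L. R. Hunt and J. J. Murray, \emph{$q$-plurisubharmonic functions and a generalized Dirichlet problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LW26]{LW26} K. Liu and X. Wan, \emph{Stable ample vector bundles without semipositive Kobayashi curvature}, arXiv:2609.37309.

\bibitem[MM07]{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.

\bibitem[Mat13]{Mat13} S. Matsumura, \emph{Asymptotic cohomology vanishing and a converse to the Andreotti--Grauert theorem on surfaces}, Ann. Inst. Fourier \textbf{63} (2013), 2199--2221.

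\bibitem[OAI26]{OAI26} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, September 2026.

\bibitem[Ott12]{Ott12} J. C. Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[PZ18]{PZ18} T. Pawlaschyk and E. S. Zeron, \emph{On convex hulls and pseudoconvex domains generated by $q$-plurisubharmonic functions, part III}, arXiv:1810.10512.

\bibitem[Tot13]{Tot13} B. Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\bibitem[Yang19]{Yang19} X. Yang, \emph{A partial converse to the Andreotti--Grauert theorem}, Compos. Math. \textbf{155} (2019), 89--99; arXiv:1707.08006.

\end{thebibliography}
\end{document}
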